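\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Thermodynamics of one-dimensional bosons in a well of finite depth, beyond the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface free energy of bosons with repulsive $\delta$-function interaction in a square well of depth $\kappa^2$ is derived through order $\kappa^{-5}$, in the thermodynamic limit and for every coupling, positive temperature and chemical potential. No Bethe ansatz is assumed for the well. The formula of Gu, Li and Ying is proved to give the dependence on the depth correctly through order $\kappa^{-4}$ and to fail at order $\kappa^{-5}$. The missing term is strictly positive and is expressed by the solution of the Yang--Yang equation. It is evaluated in the strong and weak coupling limits.
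\end{abstract}
\maketitle

\section{Introduction}

One-dimensional quantum gases continue to attract attention, because they can be prepared in atomic waveguides and can often be treated without expanding in the interaction. The standard example is the Bose gas with repulsive $\delta$-function interaction. Its spectrum was found in ref.~\cite{LL} for a ring, in ref.~\cite{Gaudin} for hard walls and in ref.~\cite{Bulatov} for Robin walls, and the Bethe functions are complete \cite{Dorlas,vDE}. Its pressure was obtained by Yang and Yang \cite{YY} and proved in ref.~\cite{DLP}. For walls that preserve integrability there are also formulas for the boundary energy \cite{Gaudin,Reichert,Rist} and for the surface term at finite temperature \cite{Dorey,Pozsgay,KSV}.

Less is known about walls that the particles can penetrate. Soft walls have been studied in mean-field and Bogoliubov theory \cite{Border}. For a square well of finite depth, Li \cite{Li} proposed Bethe equations in which each edge acts through its one-particle reflection phase, and Gu, Li and Ying \cite{GLY} deduced a free energy from them. This presupposes that reflections and collisions factorize. To our knowledge the accuracy of that assumption has not been determined.

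Here we start from the Hamiltonian of the well itself. We prove that the result of ref.~\cite{GLY} holds through fourth order in the penetration length, and we find the term by which it fails at fifth order. Section II states the result. Section III treats hard walls, Section IV gives bounds that are uniform in the size of the system, and Section V completes the proof. Strong and weak coupling are considered in Sections VI and VII.

\section{Thermal equilibrium at finite temperature}

The Hamiltonian is
\begin{equation}
H=-\sum_i\partial_i^2+\sum_iV(x_i)+2c\sum_{i<j}\delta(x_i-x_j),\qquad
V(x)=\begin{cases}0,&0<x<L,\\ \kappa^2,&\text{otherwise},\end{cases}
\end{equation}
with $c>0$. Our $\kappa$ is the $V_0$ of ref.~\cite{GLY}. The Gibbs trace diverges on the whole line, so we close the system by hard walls at $-b$ and $L+b$, with $b\ge1$ fixed. Put $\beta=1/T$, $\cH=H-\mu N$ and $Z=\Tr e^{-\beta\cH}$. We write $Z_{\kappa\kappa}(L)$ for the well, $Z_\kappa(L)$ when its right step is replaced by a hard wall at $L$, and $Z_\infty(L)$ for hard walls at $0$ and $L$.

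Let $K(k)=2c/(c^2+k^2)$ and $\cK f=K*f/2\pi$. The Yang--Yang equation is
\begin{equation}
\epsilon=k^2-\mu-\cK\ell,\qquad \ell=T\ln(1+e^{-\epsilon/T}),\qquad
\vartheta=(1+e^{\epsilon/T})^{-1}.
\label{YY}
\end{equation}
Its solution is even and $\epsilon-k^2$ is bounded \cite{YY}, so $\sup\vartheta<1$. With $f^{\rm dr}=(1-\cK\vartheta)^{-1}f$, define
\begin{equation}
J_m=\int k^m\ell\,\frac{dk}{2\pi},\qquad
\{m,n\}=\int k^m\vartheta\,(k^n)^{\rm dr}\frac{dk}{2\pi},\qquad
\Delta=\{1,5\}-\{3,3\}.
\end{equation}
The pressure on a ring is $P=J_0$ \cite{DLP,Dorlas}. Since $\epsilon'=2k^{\rm dr}$ and $\{m,n\}=\{n,m\}$, we have $2\{1,m\}=mJ_{m-1}$.

{\it Main result. Let $c>0$, $T>0$ and $\mu\in\mathbb R$. The limit
\[
\delta\Omega(\kappa)=-T\lim_{L\to\infty}\ln\frac{Z_{\kappa\kappa}(L)}{Z_\infty(L)}
\]
exists, and as $\kappa\to\infty$
\begin{equation}
\delta\Omega(\kappa)=-\frac{2J_0}{\kappa}-\frac{J_2}{\kappa^3}-\frac{3J_4}{4\kappa^5}
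+\frac{\Delta}{\kappa^5}+o(\kappa^{-5}),\qquad \Delta>0 .
\label{main}
\end{equation}}

The surface term of ref.~\cite{GLY} is
\begin{equation}
\delta\Omega_{\rm BA}=-\frac1\pi\int_{-\kappa}^{\kappa}\frac{\ell(k)\,dk}{\sqrt{\kappa^2-k^2}} .
\end{equation}
Its expansion consists of the first three terms of eq.~(\ref{main}) and a remainder $O(\kappa^{-7})$. Hence $\kappa^5(\delta\Omega-\delta\Omega_{\rm BA})\to\Delta$. The surface term of the hard-wall box, which ref.~\cite{GLY} does not contain, cancels in $\delta\Omega$.

The sign of $\Delta$ can be seen at once. On odd functions $\cK$ acts through the kernel
\begin{equation}
\cK_-(k,k')=\frac{4c\,kk'}{\pi[c^2+(k-k')^2][c^2+(k+k')^2]}>0,\qquad k,k'>0 .
\label{Kminus}
\end{equation}
Expanding the dressing and symmetrizing gives
\begin{equation}
\Delta=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty
\big(\vartheta\cK_-\vartheta+\vartheta\cK_-\vartheta\cK_-\vartheta+\cdots\big)(k,k')\;
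kk'(k^2-k'^2)^2\,dk\,dk'>0 .
\label{positive}
\end{equation}

For the proof, let $\Gamma=e^{-\beta\cH}/Z$ and let $\psi$ be the Bose field. We regard
\[
u(x)=\psi(x)\Gamma^{1/2},\qquad w(x,y)=\psi(x)\psi(y)\Gamma^{1/2}
\]
as vectors in the space of Hilbert--Schmidt operators, with norm $\|\cdot\|$. On that space $\cL X=XH-HX$ is self-adjoint. We write $\sigma_X(d\omega)$ for the spectral measure of $\cL$ in the vector $X$. At a step at $x=0$ we put $m_j=\int\omega^jd\sigma_{u(0)}$. At a hard wall, where $u$ vanishes, we put
\[
M_j=\int\omega^jd\sigma_{u'},\qquad g_w=\|\partial_x\partial_yw\|^2 ,
\]
with the derivatives taken at the wall. Thus $m_0$ is the density at the step, and $g_w$ is the coefficient of $x^2y^2$ in the pair distribution near a hard wall. Constants $C$ may depend on $c,T,\mu,b$, but not on $\kappa\ge1$ or on $L$, which is taken large.

\section{The hard-wall limit}

We show that for hard walls, as $L\to\infty$,
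\begin{equation}
M_0\to J_0,\qquad M_1\to3J_2,\qquad M_2\to5J_4-4\Delta,\qquad c\,g_w\to4\Delta .
\label{hard}
\end{equation}

\subsection{The partition function}

On the chamber $x_1<\dots<x_N$ the interaction is the condition $(\partial_{j+1}-\partial_j-c)\Psi=0$ on each face $x_j=x_{j+1}$. Gaudin's function $\Psi_k$ \cite{Gaudin} is a sum of plane waves over the signed permutations of $k_1,\dots,k_N$, with coefficients of equal modulus. It obeys the face conditions and is odd in $x_1$. It is also odd about $x_N=L$ if
\begin{equation}
Lk_j+\tfrac12\sum_{l\ne j}[\theta(k_j-k_l)+\theta(k_j+k_l)]=\pi I_j,\qquad \theta(k)=2\arctan(k/c).
\label{bethe}
\end{equation}
For Robin walls with positive parameter, the Bethe functions labelled by integers $1\le I_1<\dots<I_N$ form an orthogonal basis (ref.~\cite{vDE}, Theorem 2.1). As that parameter tends to $\infty$ or $0$, the quadratic forms converge monotonically, so the eigenvalues converge with multiplicity. Hence eq.~(\ref{bethe}) gives a basis for hard walls, with energies $E=\sum k_j^2$. With $I_j-1$ in place of $I_j$ it gives the spectrum for Neumann walls.

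The Jacobian $G$ of the left side of eq.~(\ref{bethe}) acts as
\begin{equation}
(Gv)_j=Lv_j+\tfrac12\sum_{l\ne j}[K(k_j-k_l)(v_j-v_l)+K(k_j+k_l)(v_j+v_l)] .
\label{G}
\end{equation}
It is symmetric and $G\ge L$. Changing each right side by at most $\pi$ therefore moves the vector $k$ by at most $\pi\sqrt N/L$. For $L\ge1$ the new energy obeys
\begin{equation}
E'\le(1+1/L)E+2\pi^2N/L .
\label{shift}
\end{equation}
So the Neumann and hard-wall partition functions bound each other after shifts of $\beta$ and $\mu$ of order $1/L$. The ring lies between them, and all three have pressure $P$. By bracketing, $\ln Z_\infty$ is superadditive in $L$ and $\ln Z_{\rm Neu}$ is subadditive. Also $\beta P$ is convex in $(\beta,\beta\mu)$, hence locally Lipschitz. It follows that for $L\ge1$
\begin{equation}
C^{-1}e^{\beta PL}\le Z_\infty\le e^{\beta PL}\le Z_{\rm Neu}\le Ce^{\beta PL}.
\label{Zbound}
\end{equation}
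These bounds are locally uniform in $\beta$ and $\mu$. Shifting both once more gives $\langle e^{t(E+N)/L}\rangle\le C_t$ for each $t$ and large $L$.

\subsection{Wall correlations in a Bethe state}

Let $\Psi$ be a real eigenfunction normalized on the chamber, and put
\[
a_m=(-1)^{(m-1)/2}\partial_1^m\Psi|_{x_1=0}\quad(m=1,3,5),\qquad
W=\partial_1\partial_2\Psi|_{x_1=x_2=0}.
\]
Then $a_{m+2}=(E+\sum_{j\ge2}\partial_j^2)a_m$. The condition on the face $x_j=x_{j+1}$ remains true after any symmetric polynomial in $\partial_j,\partial_{j+1}$ is applied to $\Psi$. Apply $1$, $\partial_1\partial_2$ and $\partial_1^2+\partial_2^2$ at $x_1=x_2=0$, and use that $\Psi$ is odd in $x_1$. This gives
\[
a_1=0,\qquad a_3=cW\qquad\text{at }x_2=0 .
\]
Thus $a_1$ lies in the domain of the $(N-1)$-particle Hamiltonian. The contributions of $\Psi$ to $M_0,M_1,M_2,g_w$ are therefore $(a_1,a_1)$, $(a_1,a_3)$, $(a_3,a_3)$, $(W,W)$. Green's formula in $x_2,\dots,x_N$ has one boundary term, at $x_2=0$, and yields
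\begin{equation}
(a_1,a_5)=(a_3,a_3)+c(W,W).
\label{corner}
\end{equation}

Write $[m,n]=\sum_{j,l}k_j^m(G^{-1})_{jl}k_l^n$ and $Q_m=\sum_j(-i\partial_j)^m$. For odd $m$ consider $e^{i\lambda Q_m}\Psi_{k(\lambda)}$, where $k(\lambda)$ solves eq.~(\ref{bethe}) with $Lk_j$ replaced by $Lk_j+\lambda k_j^m$. This function obeys the face conditions and is odd about $x_N=L$. Let $X$ be its derivative at $\lambda=0$. Since $dk/d\lambda=-G^{-1}k^m$,
\[
(Q_2-E)X=-2[1,m]\Psi,\qquad \Big(Q_4-\sum k_j^4\Big)X=-4[3,m]\Psi .
\]
Moreover $X-iQ_m\Psi$ is odd in $x_1$, so $X=a_m$ and $\partial_1^2X=-a_{m+2}$ at $x_1=0$. Green's formula applied to the first equation gives
\begin{equation}
(a_1,a_m)=2[1,m].
\label{first}
\end{equation}

For the second equation take $m=3$ and use $\Psi Q_4X-XQ_4\Psi=\sum_j\partial_jB_j$, where
\[
B_j=\Psi\partial_j^3X-\partial_j\Psi\,\partial_j^2X+\partial_j^2\Psi\,\partial_jX-X\partial_j^3\Psi .
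\]
We check that the faces contribute nothing. On $x_j=x_{j+1}$ let $s=\partial_j+\partial_{j+1}$ and $r=\partial_{j+1}-\partial_j$ act on $\Psi$, and let $s',r'$ act likewise on $X$. Then
\[
B_{j+1}-B_j=\tfrac14\big[(r'-r)(s^2+s'^2+r^2+r'^2)+2(s'-s)(sr+s'r')\big]\Psi X .
\]
The face conditions allow the replacements $r\to c$ and $r^3\to cr^2$, and the same for $r'$. What remains is $\frac c2\,s(\Psi\,sX-X\,s\Psi)$, a total derivative along the face. At a triple point $x_j=x_{j+1}=x_{j+2}$ two faces leave the difference
\[
\Psi(\partial_j-\partial_{j+2})X-X(\partial_j-\partial_{j+2})\Psi=-2c\Psi X+2cX\Psi=0 .
\]
Where a face meets a wall, $\Psi=s\Psi=0$. At $x_N=L$ we have $B_N=0$. Only the wall $x_1=0$ is left, and it gives
\begin{equation}
(a_1,a_5)+(a_3,a_3)=4[3,3].
\label{second}
\end{equation}
Equations (\ref{corner})--(\ref{second}) show that in every eigenstate
\begin{equation}
M_0=2[1,1],\quad M_1=2[1,3],\quad c\,g_w=4\big([1,5]-[3,3]\big),\quad M_2=2[1,5]-c\,g_w .
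\label{state}
\end{equation}
Similar expressions are known for bulk currents \cite{BPP} and bulk local correlations \cite{Pozsgay2}.

\subsection{The thermodynamic limit}

Let $\nu=(2L)^{-1}\sum_j(\delta_{k_j}+\delta_{-k_j})$. We need its convergence to the Yang--Yang density, the hard-wall counterpart of the concentration underlying ref.~\cite{DLP}.

First we bound its moments. Removing $I_j$ from a state changes each remaining equation by at most $\pi$. By eq.~(\ref{shift}), the Gibbs weight of the state is at most that of the reduced state times $e^{\beta\mu-\beta k_j^2+C(E+N)/L}$. Summing over $I_j$ with $k_j\ge\pi(I_j-N)/L$ gives
\[
\Big\langle e^{-C(E+N)/L}\int k^{2m}d\nu\Big\rangle\le C_m .
\]
The Cauchy--Schwarz inequality and the exponential moments of $(E+N)/L$ then give
\begin{equation}
\Big\langle\Big(\int k^{2m}d\nu\Big)^2\Big\rangle\le C_m'\qquad(m=0,1,2,\dots).
\label{moments}
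\end{equation}

Next let $z(k)=2L(k+\theta*\nu)-\theta(2k)$. For large $L$ this function is increasing, and $z(k_j)=2\pi I_j$. For $I\ge1$ put $y_I=z^{-1}(2\pi I)$, and let $n_I\in\{0,1\}$ be the occupation of $I$. By eq.~(\ref{YY}),
\[
\sum_j[k_j^2-\mu-\epsilon(k_j)]=L\int\ell\,(K*\nu)\frac{dk}{2\pi}=\sum_I\ell(y_I)-LP+O(1).
\]
The error is uniform over all states, because $\ell$ is bounded and has finite total variation. With eq.~(\ref{Zbound}), the probability of a state is therefore at most
\begin{equation}
C\prod_I\vartheta(y_I)^{n_I}[1-\vartheta(y_I)]^{1-n_I}.
\label{bernoulli}
\end{equation}

Restrict to $E+N\le DL$, which excludes a probability $O(1/D)$. The functions $y\mapsto z^{-1}(2Ly)-y$ on $y\ge0$ are then uniformly bounded and Lipschitz, and they converge uniformly at infinity. So they have an $\eta$-net in the supremum norm whose size does not depend on $L$. Let $g$ be even, smooth and compactly supported, and put
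\[
Y=L^{-1}\sum_Ig(y_I)[n_I-\vartheta(y_I)] .
\]
Replacing the $y_I$ by those of the nearest element of the net changes $Y$ by at most $C\eta$. Since $|\epsilon'|\le C(1+|k|)$, it changes the logarithm of eq.~(\ref{bernoulli}) by at most $C\eta L$. After the replacement the product is the law of independent variables $n_I$. Hoeffding's inequality bounds the probability of $|Y|>\gamma$ by $C_\eta e^{(C\eta-\gamma^2/C)L}$, which tends to zero for small $\eta$. On the other hand,
\[
Y=\int g\,d\nu-\int g\,\vartheta\,(1+K*\nu)\frac{dk}{2\pi}+O(1/L).
\]
The equation $2\pi\rho=\vartheta(1+K*\rho)$ has a unique solution among finite measures, because $\sup\vartheta<1$. Hence $\nu\to\rho$ weakly in probability.

By eq.~(\ref{G}), $G/L$ acts on odd functions in $L^2(\nu)$ as $v\mapsto(1+K*\nu)v-K*(v\nu)$, up to $O(1/L)$ in norm. For odd $n$ take $v=(k^n)^{\rm dr}/(1+K*\rho)$, which this map sends to $k^n$ when $\nu=\rho$. Then $(G/L)v-k^n\to0$ in $L^2(\nu)$, in probability. As $G/L\ge1$, we obtain $[m,n]\to\int k^mv\rho\,dk=\{m,n\}$ for odd $m$. Equation (\ref{moments}) gives uniform integrability, so the thermal averages converge as well. With eq.~(\ref{state}) this proves eq.~(\ref{hard}).

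Finally, $\partial_L\ln Z_\infty=2\beta\langle[1,1]\rangle\to\beta P$. So for fixed $m$
\begin{equation}
Z_\infty(L-m)/Z_\infty(L)\to e^{-\beta Pm}.
\label{ratio}
\end{equation}

\section{Bounds near the walls}

In this section the system has one step and occupies $(-b,L)$. The value $\kappa=\infty$ is allowed.

\subsection{The local particle number}

Let $N_I$ count the particles in a unit interval $I$. Choose $\phi$ with $1_I\le\phi\le1$ and $|\phi'|\le1$, supported within distance $1$ of $I$. Put $A=\sum\phi(x_j)$ and $A'=\sum\phi'(x_j)^2$. Drop $V$ and insert Neumann conditions around the support of $\phi$, leaving no piece shorter than $1$. Equation (\ref{Zbound}) and $Z\ge Z_\infty(L)$ then give
\[
\Tr e^{-\beta\cH+A}\le CZ,\qquad \Tr e^{-\beta(\cH-A')}\le CZ .
\]

In the Feynman--Kac representation \cite{Ginibre}, let $A(t)$ be the value of $A$ at imaginary time $t$. The first bound says that $\mathbb E\exp(\beta^{-1}\int_0^\beta A(t)dt)\le C$. The operator $B=e^{-A}\cH e^{A}$, a Combes--Thomas conjugate of $\cH$, has real part $\cH-A'$. For Schatten norms $\|e^{-tB}\|_p\le\|e^{-t\,{\rm Re}B}\|_p$ (ref.~\cite{Bhatia}, Theorem IX.3.1, whose proof by exterior powers also covers sectorial $B$). H\"older's inequality and the second bound give
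\[
\mathbb E\,e^{A(0)-A(t)}=Z^{-1}\Tr e^{-(\beta-t)\cH}e^{-tB}\le C .
\]
Write $A(0)$ as the time average of $A(t)$ plus that of $A(0)-A(t)$. By the inequalities of Jensen and Cauchy--Schwarz,
\begin{equation}
\langle e^{N_I/2}\rangle\le C .
\label{exp}
\end{equation}

Let $\|f\|_*=\sum_I\|f\|_{L^2(I)}$, the sum running over a partition into unit intervals. For $0\le\alpha\le\frac12$,
\begin{equation}
\|\Gamma^\alpha\psi(f_1)\cdots\psi(f_n)\Gamma^{1/2-\alpha}\|\le C_n\prod_i\|f_i\|_* .
\label{smeared}
\end{equation}
At the two endpoints this follows from eq.~(\ref{exp}), and the left side is log-convex in $\alpha$.

The vector in eq.~(\ref{smeared}) is also uniformly continuous in $\Gamma$, in the trace norm, among states that obey eq.~(\ref{exp}). To see this, cut off the supports of the $f_i$ and the number of particles in those supports. The error is uniformly small by the same endpoint argument. The remaining operator is bounded, and we use H\"older's inequality with $\|\Gamma^\alpha-\Gamma'^\alpha\|_{1/\alpha}\le\|\Gamma-\Gamma'\|_1^\alpha$, valid for $0<\alpha\le1$ \cite{Ando}.

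\subsection{The one-particle kernel}

Let $p_s(x,y)$ be the heat kernel of $h=-\partial^2+V$. Removing the hard walls only increases it. On the whole line, with $q=\sqrt{\kappa^2+\lambda^2}$, the kernel of $(h+\lambda^2)^{-1}$ satisfies
\begin{equation}
R_\lambda(0,y)=\frac{e^{-\lambda y}}{\lambda+q}\quad(y>0),\qquad
R_\lambda(0,y)=\frac{e^{qy}}{\lambda+q}\quad(y<0).
\label{green}
\end{equation}
For $x\ne0$, $R_\lambda(x,y)$ is the Dirichlet Green function of the half line containing $x$, plus $R_\lambda(0,y)$ times $e^{-\lambda x}$ (for $x>0$) or $e^{qx}$ (for $x<0$). When ${\rm Re}\,\lambda>0$ we have $|\lambda+q|\ge\kappa$ and ${\rm Re}\,q\ge{\rm Re}\,\lambda$. Inverting the Laplace transform along ${\rm Re}\,\lambda=s^{-1/2}$, and comparing also with the free kernel, we get for $x\ge0$
\begin{equation}
p_s(x,y)\le\frac C{\sqrt s}\min\Big\{1,\frac{\bar d(x)}{\sqrt s}\Big\}e^{-|x-y|/\sqrt s},
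\qquad \bar d(x)=\max(x,0)+\frac1\kappa .
\label{heat}
\end{equation}
Shifting the step to the left extends this to $x\ge-\xi_0/\kappa$, with $C$ depending on $\xi_0$. It also holds near either hard wall, with $\bar d$ the distance to that wall. We use $\bar d$ in these senses, and only where $\bar d\le C$.

Define
\[
d(x)=\min\{1,\,x+1/\kappa,\,L-x\}\quad(x\ge0),\qquad
d(x)=\frac{\sinh\kappa(x+b)}{\kappa\sinh\kappa b}\quad(x<0).
\]
Then $\|p_t(x,\cdot)\|_*\le Cd(x)$ for $t=\beta/4$ and $t=\beta/2$. For $x\ge0$ this is eq.~(\ref{heat}). For $x<0$, the paths that do not reach $0$ by time $t/2$ carry a factor $e^{-\kappa^2t/2}$ times the free kernel killed at $-b$. The other paths reach $0$ with total weight at most $\kappa d(x)$, and eq.~(\ref{heat}) applies from there.

\subsection{The fields}

Omitting the interactions of $n$ chosen particles increases the Feynman--Kac kernel. Hence, pointwise between nonnegative kernels,
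\[
\psi(x_1)\cdots\psi(x_n)e^{-t\cH}\le e^{nt\mu}e^{-t\cH}\prod_i\psi(p_t(x_i,\cdot)) .
\]
Take $t=\beta/2-\tau$ and apply eq.~(\ref{smeared}) with $\alpha=\frac12$. For $\tau=0$ and $\tau=\beta/4$ this gives
\begin{equation}
\|e^{\tau\cL}\psi(x_1)\cdots\psi(x_n)\Gamma^{1/2}\|\le C_n\prod_id(x_i).
\label{point}
\end{equation}
In particular, the spectral measures decay exponentially at positive frequency.

Between eigenstates of $H$, the equation of motion reads
\begin{equation}
(h-\cL)u=-2cS,\qquad S(x)=\psi^\dagger(x)\psi(x)^2\,\Gamma^{1/2}.
\label{eom}
\end{equation}
Write $S[f]=\int fS\,dx$. Normal ordering of $\|S[f]\|^2$ and eq.~(\ref{point}) give
\begin{equation}
\|S[f]\|\le C\big(\|fd^2\|_{L^2}+\|fd^3\|_{L^1}\big).
\label{source}
\end{equation}
Since $d(y)\le C(\bar d(x)+|x-y|)$, eq.~(\ref{heat}) implies
\begin{equation}
\|S[p_s(x,\cdot)]\|\le C(1+s)\big(\bar d\,s^{1/4}+\bar d^{\,2}s^{-1/4}\big).
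\label{source2}
\end{equation}
On the spectral subspace $\cL<-\Lambda$ we have $u(x)=-2c\int_0^\infty e^{s\cL}S[p_s(x,\cdot)]ds$. Together with eq.~(\ref{point}), this yields for $\Lambda\ge1$
\begin{equation}
\|1(|\cL|>\Lambda)\,u(x)\|\le C\big(\bar d\,\Lambda^{-5/4}+\bar d^{\,2}\Lambda^{-3/4}\big).
\label{tail}
\end{equation}
At a hard wall we divide by $\bar d$ and let $\bar d\to0$. The tail of $\sigma_{u'}$ is then $O(\Lambda^{-5/2})$, so $\omega^2$ is uniformly integrable there.

We shall also replace point fields by smeared ones. For $n=1,2$ and small $t$,
\begin{equation}
\Big\|\psi(x_1)\cdots\psi(x_n)\Gamma^{1/2}-e^{t\cL}\prod_i\psi(p_t(x_i,\cdot))\Gamma^{1/2}\Big\|
\le C\sqrt t\prod_i\bar d(x_i).
\label{approx}
\end{equation}
On the subspace $\cL>1/t$, both terms are $O(e^{-\beta/4t})\prod\bar d(x_i)$, by eq.~(\ref{point}) and $\int p_t(x,y)d(y)dy\le C\bar d(x)$. On $\cL\le1/t$ we use Duhamel's formula, in which $\|e^{s\cL}\|\le e$ for $s\le t$. For $n=1$ it suffices to integrate eq.~(\ref{source2}). For $n=2$ the equation of motion is
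\[
(h_x+h_y-\cL)w=-2c\big[\delta(x-y)w+\psi^\dagger(x)\psi(x)^2\psi(y)\Gamma^{1/2}+\psi^\dagger(y)\psi(y)^2\psi(x)\Gamma^{1/2}\big].
\]
Smear the right side with $p_s(x_1,x)p_s(x_2,y)$. The first term has norm at most $C\int p_s(x_1,z)p_s(x_2,z)d(z)^2dz\le C\bar d(x_1)\bar d(x_2)s^{-1/2}$. The other two are bounded by $C\bar d(x_1)\bar d(x_2)s^{-1/4}$, as in eq.~(\ref{source2}). This proves eq.~(\ref{approx}).

Dividing eq.~(\ref{approx}) by the $\bar d(x_i)$ at a hard wall shows that $u'$ and $\partial_x\partial_yw$ exist there in norm and obey the same approximation.

The number $\|\Gamma^\alpha\psi(f)\Gamma^{1/2-\alpha}\|^2$ is, up to a factor $e^{2\alpha\beta\mu}$, the Laplace transform of the spectral measure of $\psi(f)\Gamma^{1/2}$. Equations (\ref{smeared}) and (\ref{approx}) therefore give the following criterion.

(C) {\it Suppose that $p_t(x,\cdot)/\bar d(x)$, or its limit at a hard wall, converges in $\|\cdot\|_*$ for each $t$. Suppose also that $\|\Gamma^\alpha\psi(f)\Gamma^{1/2-\alpha}\|$ converges for $0<\alpha<\frac12$ and each compactly supported $f\ge0$. Then the spectral measure of $u(x)/\bar d(x)$, or of $u'$, converges weakly, to a limit determined by these limits.}

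\section{The well of finite depth}

\subsection{Independence of the two ends}

We use a renewal decomposition, as in the theory of regenerative events \cite{Kingman}. In the Feynman--Kac representation call a point a cut if no path visits it. Paths on opposite sides of a cut do not interact, so the weight factorizes as if a hard wall stood there.

Let the left end be a hard wall or a step, and let $Z^0(L)$ be the partition function with a hard wall on the right. Form $Z^1(L)$ by changing the right end in one of two ways. Either replace the wall by a step and put $j_0=0$, or insert the fields of $Z\|\Gamma^\alpha\psi(f)\Gamma^{1/2-\alpha}\|^2$, with $f\ge0$ supported within an integer distance $j_0$ of the wall. Classify the configurations by the least integer $j\ge j_0$ for which $L-j$ is a cut:
\begin{equation}
Z^1(L)=\sum_{j_0\le j<L}t_jZ^0(L-j)+Z^{\rm rest}(L).
\end{equation}
The weights $t_j\ge0$ depend neither on $L$ nor on the left end.

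With a hard wall on the left, $Z^1\le Ce^{\beta PL}$ by eqs.~(\ref{Zbound}) and (\ref{smeared}). The lower bound in eq.~(\ref{Zbound}) then shows that $\mathcal T=\sum_jt_je^{-\beta Pj}$ is finite. To bound the rest, drop the potential on the left and move the left wall out to $L-L'$, where $L'=\lceil L+b\rceil$. This gives
\[
Z^{\rm rest}(L)\le\sum_{L\le j\le L'}t_jZ_\infty(L'-j)=o(e^{\beta PL}).
\]
By dominated convergence $Z^1/Z^0\to\mathcal T$, provided $e^{-\beta PL}Z^0$ is bounded above and below and $Z^0$ obeys eq.~(\ref{ratio}).

These conditions hold for $Z^0=Z_\infty$. So $Z_\kappa/Z_\infty$ has a positive limit, and they hold for $Z^0=Z_\kappa$ as well. We draw two conclusions. First, $\delta\Omega$ exists and
\begin{equation}
\delta\Omega(\kappa)=-2T\lim_{L\to\infty}\ln(Z_\kappa/Z_\infty).
\label{additive}
\end{equation}
Second, by (C), the measure $\sigma_{u'}$ at the right wall has a weak limit $\sigma_*$ that does not depend on $\kappa\le\infty$. By eq.~(\ref{tail}) its first three moments converge too, and their limits are those of eq.~(\ref{hard}).

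\subsection{Two exact sum rules}

Let $M_j^+$ and $M_j^-$ refer to the hard walls at $L$ and $-b$. We prove that at every finite depth
\begin{equation}
\kappa^2m_0=M_0^+-M_0^-,\qquad \kappa^2m_1=M_1^+-M_1^- .
\label{sumrule}
\end{equation}
The first relation is the familiar contact theorem. The second uses the third conserved charge of the bulk.

Replace $V$ by a smooth monotone function that differs from it only on $(-\eta,0)$, and write $H=H_0+U$ with $U=\sum V(x_j)$. We first check that each eigenfunction $\Psi$ has five square-integrable derivatives on the chamber.

At fixed $N$, the Bethe vectors $k$ of $H_0$ lie within a bounded distance of a lattice. Their plane waves therefore form a Bessel sequence. The numbers $k_1$ and $k_{j+1}-k_j$ are bounded below, since $z'$ is bounded. Thus each $\Psi_k$ is a sum of a fixed number of exponentials with separated frequencies, and its norm is comparable to the modulus of its coefficients. It follows that the domain of $H_0^{m/2}$ is contained in the Sobolev space of order $m$ on the chamber.

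Multiplication by $U$ preserves the domain of $H_0$, because $(\partial_{j+1}-\partial_j)U=0$ on the face $x_j=x_{j+1}$. It also preserves that of $H_0^{3/2}$. Indeed, for $\Phi$ in that domain, $[H_0,U]\Phi$ has one square-integrable derivative and vanishes at the walls, near which $V'=0$. The equation $H_0\Psi=(E-U)\Psi$ now puts $\Psi$ in the domain of $H_0^{5/2}$, as required.

For a real normalized eigenfunction, let $n(x)$, $\tau(x)$ and $\tilde\tau(x)$ be the sums over $j$ of the chamber integrals of $\delta(x_j-x)$ times $\Psi^2$, $(\partial_j\Psi)^2$ and $-\Psi\partial_j^2\Psi$, respectively. Let $g(x)=\|\psi(x)^2\Psi\|^2$, and let $e(x)$ be the contribution of $\Psi$ to $\int\omega\,d\sigma_{u(x)}$. The face conditions and eq.~(\ref{eom}) give
\[
n''=2\tau-2\tilde\tau+2cg,\qquad e=\tilde\tau+Vn+cg .
\]
The stress is $\Theta=2\tau-n''/2+cg=\tau+\tilde\tau$. It satisfies the momentum balance $\Theta'=-V'n$ and equals $M_0^\pm$ at the walls. Hence $M_0^+-M_0^-=-\int V'n$.

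Now put $\Phi=\sum_j\partial_j^3\Psi$. It obeys the face conditions. In the notation of Section III, $\partial_j^3+\partial_{j+1}^3=(s^3+3sr^2)/4$, and the eigenvalue equation expresses $r^2\Psi$ through $U\Psi$ and tangential derivatives of $\Psi$. Moreover,
\[
(H-E)\Phi=-\sum_j\big(3V'\partial_j^2+3V''\partial_j+V'''\big)(x_j)\,\Psi .
\]
Multiply by $\Psi$ and integrate. The right side becomes
\[
\int V'(3\tilde\tau+n''/2)=\int V'(\Theta+e-Vn)=\int V'e-\kappa^2M_0^- ,
\]
where the last step uses $(V\Theta)'=V'\Theta-VV'n$. On the left side Green's formula leaves only the walls. At a wall $-\int\partial\Psi\,\partial^3\Psi=M_1-VM_0$, so the left side is $M_1^--\kappa^2M_0^--M_1^+$. Hence $M_1^+-M_1^-=-\int V'e$.

We average both identities with the Gibbs weights and let $\eta\to0$ at fixed $\kappa$ and $L$. Since $V\ge0$, the bounds of Section IV hold uniformly in $\eta$, with $d=\min\{1,x+b,L-x\}$ and with $\bar d=1$ near $x=0$. The Gibbs states converge in trace norm and the heat kernels converge. By (C) and eq.~(\ref{tail}), the thermal $n$ and $e$ converge uniformly on $[-\eta,0]$ to $m_0$ and $m_1$, and the $M_0^\pm,M_1^\pm$ converge. This proves eq.~(\ref{sumrule}).

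By eq.~(\ref{point}), $M_0^-\le Ce^{-2\kappa b}$. Also $|M_1^-|\le(M_0^-M_2^-)^{1/2}\le Ce^{-\kappa b}$. From now on the error terms refer to the limit superior as $L\to\infty$, taken before $\kappa\to\infty$. With the preceding subsection, eq.~(\ref{sumrule}) becomes
\begin{equation}
\kappa^2m_0=J_0+O(e^{-\kappa b}),\qquad \kappa^2m_1=3J_2+O(e^{-\kappa b}).
\label{m01}
\end{equation}

\subsection{The particles under the barrier}

Let $N_{\rm out}=\int_{-b}^0\|u(x)\|^2dx$. Differentiating in $\kappa$ gives
\begin{equation}
T\ln\frac{Z_\kappa}{Z_\infty}=\int_\kappa^\infty2\kappa'N_{\rm out}(\kappa')\,d\kappa' .
\label{HF}
\end{equation}
By eq.~(\ref{point}), $N_{\rm out}\le C\kappa^{-3}$, so $Z_\kappa/Z_\infty\le1+C/\kappa$. The kernel of $e^{-\beta\cH/2}$ for the step dominates that for the hard wall. The squared Hilbert--Schmidt norm of their difference is thus at most $Z_\kappa-Z_\infty$, and
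\[
\|\Gamma_\kappa-\Gamma_\infty\|_1\le C\kappa^{-1/2}\qquad\text{uniformly in }L.
\]

For fixed $\xi\le0$, eq.~(\ref{green}) shows that $\kappa p_t(\xi/\kappa,\cdot)$ tends to $e^\xi$ times the derivative at the wall of the half-line Dirichlet kernel. Paths that reach $-b$ or $L$ contribute nothing in the limit, and eq.~(\ref{heat}) makes the convergence hold in $\|\cdot\|_*$. Apply eq.~(\ref{approx}) to the step and to the hard wall, and use the continuity in $\Gamma$ from Section IV A. We obtain
\begin{equation}
\kappa^2\sigma_{u(0)}\to\sigma_*\ \text{ weakly},\qquad
\big\|\kappa^2w(\xi/\kappa,\xi'/\kappa)-e^{\xi+\xi'}\partial_x\partial_yw_\infty(0,0)\big\|\to0 ,
\label{limits}
\end{equation}
where $w_\infty$ belongs to the hard-wall box.

Let $\Pi=1(\cL\le\kappa^2/2)$. By eq.~(\ref{point}), inserting or removing $\Pi$ costs only exponentially small terms. For $\omega\le\kappa^2/2$ put $q=\sqrt{\kappa^2-\omega}$ and $\chi_\omega(x)=\sinh q(x+b)/\sinh qb$. Solving eq.~(\ref{eom}) on $(-b,0)$ gives
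\[
\Pi u(x)=\chi_{\cL}(x)\Pi u(0)+r(x),\qquad r=-2c(\kappa^2-\cL-\partial^2)^{-1}\Pi S,
\]
with Dirichlet conditions in the inverse. So $N_{\rm out}$ splits into three terms.

(i) {\it The square of $r$.} Write the inverse as an integral of heat kernels and use eq.~(\ref{source}). On $(-b,0)$ we have $\|d^2\|_{L^2}\le C\kappa^{-5/2}$ and $\|d^3\|_{L^2}\le C\kappa^{-7/2}$. Hence
\[
\Big(\int\|r\|^2dx\Big)^{1/2}\le C\int_0^\infty e^{-\kappa^2s/2}\big(\kappa^{-5/2}s^{-1/4}+\kappa^{-7/2}\big)ds\le C\kappa^{-4}.
\]
This term contributes $O(\kappa^{-8})$.

(ii) {\it The square of $\chi_\cL\Pi u(0)$.} Up to exponentially small terms it is $\int_{\omega\le\kappa^2/2}(2q)^{-1}d\sigma_{u(0)}$. Write
\[
\frac1{2q}=\frac1{2\kappa}+\frac\omega{4\kappa^3}+\frac{3\omega^2}{16\kappa^5}\,\Xi(\omega/\kappa^2).
\]
Here $\Xi$ is continuous, $\Xi(0)=1$ and $|\Xi(y)|\le C/(1+|y|)$ for $y\le\frac12$. By eq.~(\ref{tail}),
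\[
\kappa^2\sigma_{u(0)}(|\omega|>\Lambda)\le C\Lambda^{-5/2}(1+\Lambda/\kappa^2).
\]
Summing over dyadic ranges, the region $|\omega|>\Lambda$ contributes at most $C\Lambda^{-1/2}$ to $\kappa^2\int\omega^2\,\Xi\,d\sigma_{u(0)}$. By eq.~(\ref{limits}) this integral tends to the second moment of $\sigma_*$, which is $5J_4-4\Delta$. The term (ii) therefore equals
\[
\frac{m_0}{2\kappa}+\frac{m_1}{4\kappa^3}+\frac{3(5J_4-4\Delta)}{16\kappa^7}+o(\kappa^{-7}).
\]

(iii) {\it The cross term.} It equals $-4c\int\langle F_\cL(x)\Pi u(0),S(x)\rangle dx$, where $F_\omega=(q^2-\partial^2)^{-1}\chi_\omega=\partial_\omega\chi_\omega$. We may replace $F_\cL$ by $F_0$. To see this, write $F_\cL-F_0$ as an integral over $\omega$ of $\partial_\omega F_\omega$ times spectral projections of $\cL$. We have $\|\partial_\omega F_\omega\|_{L^2}\le C\kappa^{-1/2}q^{-4}$, and eq.~(\ref{source}) gives $\|S[f]\|\le C\kappa^{-2}\|f\|_{L^2}$ for $f$ supported in $x<0$. By eq.~(\ref{tail}) the error is at most
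\[
C\kappa^{-5/2}\int_{-\infty}^{\kappa^2/2}q^{-4}\,\|1(|\cL|\ge|\omega|)u(0)\|\,d\omega\le C\kappa^{-15/2}.
\]
Up to exponentially small terms $F_0(x)=-xe^{\kappa x}/2\kappa$. Also $\langle u(0),S(x)\rangle=\langle w(x,0),w(x,x)\rangle$, which is bounded by $C\kappa^{-4}e^{3\kappa x}$. Equations (\ref{limits}) and (\ref{hard}), with dominated convergence, give for the term (iii)
\[
\frac{2c\,g_w}{\kappa^5}\int_{-\infty}^0xe^{4\kappa x}dx+o(\kappa^{-7})=-\frac{\Delta}{2\kappa^7}+o(\kappa^{-7}).
\]

Adding the three terms and using eq.~(\ref{m01}), we find
\begin{equation}
N_{\rm out}=\frac{J_0}{2\kappa^3}+\frac{3J_2}{4\kappa^5}+\frac{15J_4-20\Delta}{16\kappa^7}+o(\kappa^{-7}).
\label{Nout}
\end{equation}
Insert this in eq.~(\ref{HF}). The uniform bound $N_{\rm out}\le C\kappa^{-3}$ allows the limit superior in $L$ to be taken under the integral. With eq.~(\ref{additive}) we arrive at eq.~(\ref{main}), and the main result is proved.

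\section{The strong coupling limit}

As $c\to\infty$ we have $\sup\cK\ell\le2P/c\to0$, so $\epsilon\to k^2-\mu$ uniformly. By eq.~(\ref{Kminus}), $c^3\cK_-$ is bounded by $4kk'/\pi$ and converges to it. The terms of eq.~(\ref{positive}) with two or more factors $\cK_-$ add up to $O(c^{-6})$. Dominated convergence in the first term gives
\begin{equation}
\Delta=\frac4{c^3}(f_2f_6-f_4^2)+o(c^{-3}),\qquad
f_n=\int\frac{k^n}{1+e^{(k^2-\mu)/T}}\frac{dk}{2\pi}.
\end{equation}
For $\mu>0$ and $T\to0$, the coefficient of $c^{-3}$ tends to $16\mu^5/525\pi^2$. The correction vanishes for impenetrable bosons, as it must, since they have the spectrum of free fermions in any potential. Its coefficient has no terms of order $c^{-1}$ or $c^{-2}$.

\section{The weak coupling limit}

Let $\mu<0$ and $c\to0$. The iteration of eq.~(\ref{YY}) stays in the set $\epsilon\ge T\ln(e^{-\mu/T}-1)$. There $\vartheta\le e^{\mu/T}<1$, so it is a contraction, uniformly in $c$. Since $\cK$ is an approximate identity, $\epsilon$ converges uniformly, and $n=e^{-\epsilon/T}$ tends to $n_0=(e^{(k^2-\mu)/T}-1)^{-1}$. The bound $|\epsilon'|\le C(1+|k|)$ is also uniform in $c$.

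The function $g_j=\vartheta(k^j)^{\rm dr}$ tends to $n_0k^j$ in $L^2$ and satisfies $g_j=nk^j-n(1-\cK)g_j$. Therefore
\[
2\pi\Delta=\big((1-\cK)nk^3,g_3\big)-\big((1-\cK)nk,g_5\big).
\]
In Fourier space $\cK=e^{-c|\xi|}$. The functions $nk^j$ and their derivatives are bounded in $L^2$, so $c^{-1}(1-\cK)nk^j$ converges weakly to $|\partial_k|n_0k^j$. We use the identity
\[
(f,|\partial_k|g)=\frac1{2\pi}\iint\frac{[f(k)-f(k')][g(k)-g(k')]}{(k-k')^2}\,dk\,dk'
\]
and obtain
\begin{equation}
\lim_{c\to0}\frac\Delta c=\frac1{4\pi^2}\iint n_0(k)n_0(k')\,kk'(k+k')^2\,dk\,dk'=\frac{P_0^2}2 ,
\end{equation}
where $P_0$ is the pressure of the ideal Bose gas. By eq.~(\ref{hard}) this means $g_w\to2P_0^2$, in agreement with Wick's theorem. The correction is thus present already at first order in the interaction.

\section{Conclusions and remarks}

We have derived the surface free energy of interacting bosons in a square well through fifth order in the penetration length $1/\kappa$. Through fourth order it depends only on the one-particle reflection phase and has the form proposed in ref.~\cite{GLY}. At fifth order each edge adds $c\,g_w/8\kappa^5=\Delta/2\kappa^5$, which is fixed by the pair correlation at a hard wall.

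The coefficient $1/8$ can be checked independently with two particles, one step and $b=\infty$. Take distinct one-particle bound states $\varphi_1,\varphi_2$ with momenta $k_j$, and put $q_j=\sqrt{\kappa^2-k_j^2}$ and $L_j=L+1/q_j$. To first order in $c$ the level moves by $4c\int\varphi_1^2\varphi_2^2dx$. Equation (\ref{bethe}) with the added phase $\arcsin(k_j/\kappa)$ predicts instead $4c(k_1^2/L_1-k_2^2/L_2)/(k_1^2-k_2^2)$. An elementary integration shows that the true shift is larger by
\[
\frac{4c\,k_1^2k_2^2}{L_1L_2\,\kappa^2q_1q_2(q_1+q_2)}
=\frac{2c\,k_1^2k_2^2}{L^2\kappa^5}+O(\kappa^{-6}).
\]
Since $g_w=16k_1^2k_2^2/L^2$ for this state, the leading term is $c\,g_w/8\kappa^5$. The same calculation shows that Bethe equations with this phase are not exact at a step of finite height.

The sum rules (\ref{sumrule}) hold at every depth. The expansion (\ref{main}) is asymptotic at fixed $c$, $T$ and $\mu$. We have not shown that its remainder is uniform as $T\to0$ or $c\to\infty$, and Sections VI and VII concern the coefficient $\Delta$ only. The term of order $\kappa^{-6}$ remains to be determined.

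\end{document}
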